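\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\gir}{\mathrm{GIR}}
\newcommand{\sgir}{\mathrm{SGIR}}
\newcommand{\rr}{\mathrm{RR}}
\newcommand{\ps}{\mathrm{PS}}
\newcommand{\mnw}{\mathrm{MNW}}

\begin{document}

\title{Short Proofs of the Tight Bounds on Collusion in Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    How much can a coalition of $c$ agents gain by lying to a fair division mechanism?
    Huang, Tao, Yang, and Zhou answered this question for \emph{Maximum Nash Welfare (MNW)}, \emph{Probabilistic Serial (PS)}, and \emph{Round-Robin (RR)} by determining their \emph{group incentive ratios} and \emph{strong group incentive ratios}.
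    Their proof uses Fisher market equilibria, an exact simulation of PS by RR, and a potential function for RR.

    We give a self-contained proof of all six tight bounds that needs none of these tools.
    For MNW, we add two first-order conditions and use $r + 1/r \geq 2$.
    For PS and RR, a single observation handles both mechanisms: if a manipulation delays some goods, then no honest agent receives less of these goods than before.
    The lower bounds for PS and RR come from one instance on which the two mechanisms make the same moves, and those for MNW hold under every tie-breaking rule.
\end{abstract}

\section{Introduction}

In fair division, $m$ goods have to be shared among $n$ agents whose preferences are private.
Three standard mechanisms for this task are \emph{Maximum Nash Welfare (MNW)} and \emph{Probabilistic Serial (PS)} for divisible goods, and \emph{Round-Robin (RR)} for indivisible goods.
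The first two are envy-free, and the third is envy-free up to one good.

These guarantees refer to the reported preferences, and each of the three mechanisms can reward an agent for lying.
For indivisible goods, this conflict between fairness and truthfulness is unavoidable already for two agents~\cite{ABCM17}.
The \emph{incentive ratio}~\cite{CDZ11} measures its severity by the largest factor by which one agent can raise his utility.
This factor equals $2$ for MNW~\cite{CDTZZ22,BTWY25}, for PS~\cite{HWWZ24,LSX24}, and for RR~\cite{XL20,TY23}.

Huang, Tao, Yang, and Zhou~\cite{HTYZ25} extended the question to coalitions.
Their \emph{group incentive ratio (GIR)} bounds the factor that all members of a coalition can gain at once.
Their \emph{strong group incentive ratio (SGIR)} bounds the factor that one member can gain when no member loses.
They determined both ratios for all three mechanisms, and the purpose of this paper is to prove their result more simply.

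\subsection{Our Contributions}

We prove every entry of \Cref{tab:results}, which is the main result of~\cite{HTYZ25}.
No earlier theorem is used in the proofs.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
     & Maximum Nash Welfare & Probabilistic Serial & Round-Robin \\ \midrule
SGIR & $c + 1$ & $c + 1$ & $+\infty$ for $c \geq 2$ \\
GIR  & $2$     & $c + 1$ & $c + 1$ \\ \bottomrule
\end{tabular}
\caption{The tight bounds of~\cite{HTYZ25} for coalitions of at most $c \geq 1$ agents. The two ratios coincide when $c = 1$.}
\label{tab:results}
\end{table}

We begin with MNW (\Cref{thm:mnw}).
The upper bounds in~\cite{HTYZ25} pass to a Fisher market and follow the money spent on goods whose prices fall, using two demand lemmas from~\cite{CDTZZ22}.
We instead compare the truthful and the manipulated allocations directly.
Each maximizes a Nash welfare, and adding the two optimality conditions gives the result in one line.

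We then view PS and RR as one eating process run on two different schedules (\Cref{sec:eating}), and prove their upper bounds together (\Cref{thm:ub}).
The key step is to look at the goods that the manipulation causes to run out later.
Whenever an honest agent eats such a good in the truthful run, he also eats such a good in the manipulated run (\Cref{lem:delay}).
This is checked at a single instant, with no induction.
It replaces both the stage-by-stage potential analysis of RR in~\cite{HTYZ25} and the simulation of PS by RR on $(n!)^m$ copies of each good.
That simulation is of independent interest, and we neither use nor reprove it.

Finally, we give one instance that shows the lower bound $c + 1$ for both PS and RR (\Cref{thm:lb}).
In the rounds that matter, no two agents ever want the same good, so there are no fractions to compute and nothing to transfer from one mechanism to the other.
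Two agents and two goods suffice to show that the SGIR of RR is unbounded (\Cref{thm:rr-unbounded}).

\subsection{Related Work}

For MNW, the simplest earlier argument we know is due to Aziz, Lederer, and Vollen~\cite{ALV26}.
Working in budget division with concave utilities, they prove an incentive ratio of $2$ without markets, and they remark that the proof extends to what is here called the GIR.
They use the first-order condition at the truthful outcome, as we do.
They then introduce a third outcome, computed without the manipulator, prove a $1/e$ estimate on Nash products in the style of Cole, Gkatzelis, and Goel~\cite{CGG13}, and apply Jensen's inequality.
We remove these steps by using the first-order condition a second time.
The condition itself is classical and is known as \emph{proportional fairness}~\cite{Kel97}.

For PS and RR, we know of no proof of the coalitional bounds other than~\cite{HTYZ25}.
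Eating processes with time-varying speeds were introduced by Bogomolnaia and Moulin~\cite{BM01}.
For a single manipulator in PS, Wang, Wei, and Zhang~\cite{WWZ20} compare the true run with auxiliary runs in which agents are paused.
We need no auxiliary run, but we use their reduction to $0/1$ values in the form of an integral over thresholds.
The comparison of an honest agent's two choices in \Cref{lem:delay} also occurs as one case of the potential analysis in~\cite[Lemma 5.2]{HTYZ25}, which builds on Tao and Yang~\cite{TY23}.
What we add is the choice of a fixed set of goods for which this comparison is the whole argument.
That set is an ordinal analogue of the set of goods with falling prices in~\cite{CDTZZ22}.

Our lower bounds adapt the examples of~\cite{HTYZ25}.
From them we take the idea of underreporting uncontested goods in MNW, the grid of goods with geometrically growing scales for PS, and the idea of passing a valuable good to a later agent in RR.

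\section{Preliminaries}

The agents are $[n]$ and the goods are $[m]$.
Agent $a$ has a value $v_a(g) \geq 0$ for each good $g$, and a strict ranking $\succ_a$ of the goods such that $g \succ_a g'$ whenever $v_a(g) > v_a(g')$.

\paragraph{Divisible and indivisible goods.}
An \emph{allocation} $\bfx = (\bfx_1, \ldots, \bfx_n)$ gives agent $a$ a fraction $x_{a,g} \geq 0$ of each good $g$, where $\sum_a x_{a,g} = 1$.
For indivisible goods, all fractions are $0$ or $1$.
The \emph{utility} of $a$ is $v_a(\bfx_a) = \sum_g v_a(g) x_{a,g}$.
For $S \subseteq [m]$, we write $x_a(S) = \sum_{g \in S} x_{a,g}$.

\paragraph{Mechanisms.}
A \emph{mechanism} maps the agents' reports to an allocation.
The reports are valuations for MNW and rankings for PS and RR.
A \emph{manipulation} consists of a nonempty coalition $C \subseteq [n]$ of \emph{corrupted} agents and arbitrary reports for them.
The other agents are \emph{honest} and report truthfully.
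Throughout, $\bfx$ is the allocation when everyone is truthful and $\bfy$ is the allocation under the manipulation.

\subsection{Group Incentive Ratio}

Both definitions below are from~\cite{HTYZ25}.
They range over all instances and all manipulations with $|C| \leq c$.

\begin{definition}[Strong Group Incentive Ratio]
    For a mechanism $\calM$, $\sgir_{\calM}(c)$ is the least $R \geq 1$ with the following property: if $v_a(\bfy_a) \geq v_a(\bfx_a)$ for all $a \in C$, then $v_a(\bfy_a) \leq R \cdot v_a(\bfx_a)$ for all $a \in C$.
\end{definition}

\begin{definition}[Group Incentive Ratio]
    For a mechanism $\calM$, $\gir_{\calM}(c)$ is the least $R \geq 1$ such that there is always some $a \in C$ with $v_a(\bfy_a) \leq R \cdot v_a(\bfx_a)$.
\end{definition}

A ratio is $+\infty$ if no such $R$ exists.
A corrupted agent who loses utility satisfies the inequality in the second definition for every $R \geq 1$, so $\gir_{\calM}(c) \leq \sgir_{\calM}(c)$.

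\section{Maximum Nash Welfare}

MNW returns an allocation of divisible goods that maximizes the product of the reported utilities.
As in~\cite{HTYZ25}, every valuation, true or reported, is positive on at least one good.

\begin{theorem}\label{thm:mnw}
    Under any tie-breaking rule, $\gir_{\mnw}(c) = 2$ and $\sgir_{\mnw}(c) = c + 1$ for all $c \geq 1$.
\end{theorem}

\subsection{Proof of \Cref{thm:mnw}: Upper Bounds}

We first recall the optimality condition.

\begin{lemma}\label{lem:pf}
    If $\mathbf{z}$ maximizes $\prod_a u_a(\mathbf{z}_a)$ for valuations $u_1, \ldots, u_n$, then every $u_a(\mathbf{z}_a)$ is positive, and $\sum_a u_a(\mathbf{z}'_a) / u_a(\mathbf{z}_a) \leq n$ for every allocation $\mathbf{z}'$.
\end{lemma}

\begin{proof}
    Splitting every good evenly gives a positive product, so the maximum is positive.
    Let $\rho_a = u_a(\mathbf{z}'_a) / u_a(\mathbf{z}_a)$.
    Comparing $\mathbf{z}$ with $(1 - \lambda) \mathbf{z} + \lambda \mathbf{z}'$ gives $\prod_a (1 + \lambda(\rho_a - 1)) \leq 1$ for $\lambda \in [0, 1]$.
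    Equality holds at $\lambda = 0$, so the derivative there, $\sum_a (\rho_a - 1)$, is at most $0$.
\end{proof}

Let $r_a = v_a(\bfy_a) / v_a(\bfx_a)$.
Apply \Cref{lem:pf} to $\bfx$ with the true valuations and to $\bfy$ with the reported ones.
In the second application, drop the non-negative terms of the corrupted agents.
This gives
\begin{align*}
    \sum_{a \in [n]} r_a \leq n
    \qquad \text{and} \qquad
    \sum_{a \notin C} \frac{1}{r_a} \leq n.
\end{align*}
Adding the two inequalities and using $r + 1/r \geq 2$, we obtain
\begin{align}\label{eq:sum}
    \sum_{a \in C} r_a
    \leq 2n - \sum_{a \notin C} \left( r_a + \frac{1}{r_a} \right)
    \leq 2n - 2(n - |C|)
    = 2|C|.
\end{align}
Hence some corrupted agent has $r_a \leq 2$, so $\gir_{\mnw}(c) \leq 2$.
If all corrupted agents have $r_a \geq 1$, then each has $r_a \leq 2|C| - (|C| - 1) \leq c + 1$, so $\sgir_{\mnw}(c) \leq c + 1$. \qed

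\medskip
The same proof applies to non-negative concave valuations that are positive on the even split.
In particular, it covers the CES valuations treated in~\cite{HTYZ25}.

\subsection{Proof of \Cref{thm:mnw}: Lower Bounds}

Take $C = [c]$ and $h \geq 1$ honest agents, so that $n = c + h$.
The goods are $1, \ldots, c$ and one more good $g^*$, which everyone values at $h$.
Each good $g \in [c]$ is worth $0$ to the honest agents and $\alpha_g > 0$ to the corrupted agents, where $\sum_g \alpha_g = c$.

The utilities sum to at most $n$.
They all equal $1$ when the honest agents share $g^*$ evenly and the corrupted agents share the rest evenly.
By the AM--GM inequality, $v_a(\bfx_a) = 1$ for all $a$.

Now fix $\delta \in (0, 1)$.
Each $a \in C$ reports the value $h$ for $g^*$, $\delta$ for good $a$, and $0$ for the other goods.
The reported utilities sum to at most $h + c\delta$, with equality only if each $a \in C$ receives all of good $a$.
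They all equal $(h + c\delta)/n$ when each $a \in C$ receives good $a$ and a fraction $(1 - \delta)/n$ of $g^*$, and the honest agents share the rest of $g^*$ evenly.
By AM--GM again, this is the only maximizer.
Therefore, for all $a \in C$,
\begin{align*}
    \frac{v_a(\bfy_a)}{v_a(\bfx_a)}
    = \alpha_a + (1 - \delta) \frac{h}{c + h}
    \longrightarrow \alpha_a + 1
    \qquad \text{as } h \to \infty \text{ and } \delta \to 0.
\end{align*}
Since $\alpha_a > 0$, all corrupted agents eventually gain.
Taking every $\alpha_a = 1$ gives $\gir_{\mnw}(c) \geq 2$, and taking $\alpha_1$ arbitrarily close to $c$ gives $\sgir_{\mnw}(c) \geq c + 1$. \qed

\section{Probabilistic Serial and Round-Robin as One Eating Process}
\label{sec:eating}

RR proceeds in rounds, and in each round agents $1, \ldots, n$ in turn take their top-ranked remaining good.
In PS, all agents eat their top-ranked unfinished goods simultaneously at unit speed, and each keeps what he eats.
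Both mechanisms stop when nothing is left.

Both are instances of the following process.
Each agent $b$ has a fixed set of times at which he is \emph{active}.
While active, he eats his top-ranked unfinished good at unit speed, if there is one.
\begin{itemize}
    \item In PS, every agent is active at all times.
    \item In RR, agent $b$ is active during $[kn + b - 1, kn + b)$ for $k = 0, 1, 2, \ldots$. One agent is active in each unit interval, and he eats exactly one whole good in it as long as goods remain.
\end{itemize}
Let $w_b(t)$ be the total time for which $b$ is active during $[0, t)$.
It does not depend on the reports.
Let $\tau(g)$ and $\tau'(g)$ be the times at which good $g$ is finished in the truthful and the manipulated runs.
Thus $g$ is available at time $s$ of the truthful run exactly when $s < \tau(g)$, and likewise for $\tau'$.

\section{Round-Robin and Probabilistic Serial: Upper Bounds}

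\begin{theorem}\label{thm:ub}
    For all $c \geq 1$, $\sgir_{\ps}(c) \leq c + 1$ and $\gir_{\rr}(c) \leq c + 1$.
\end{theorem}

The proof rests on the following lemma, which holds for both mechanisms.

\begin{lemma}\label{lem:delay}
    Fix $t \geq 0$, and let $D = \{g \mid \tau(g) \leq t \text{ and } \tau(g) < \tau'(g)\}$ be the set of \emph{delayed} goods.
    Then $\sum_{b \in C} y_b(D) \leq \sum_{b \in C} x_b(D)$.
\end{lemma}

\begin{proof}
    Suppose that an honest agent $b$ eats $g \in D$ at time $s$ of the truthful run.
    Then $s < \tau(g) < \tau'(g)$, so $g$ is also available at time $s$ of the manipulated run.
    There, $b$ eats either $g$ or some $g' \succ_b g$.
    In the latter case, $g'$ must already be finished in the truthful run, so $\tau(g') \leq s < \tau'(g')$.
    Since $s < t$, this means $g' \in D$.

    Thus, whenever $b$ eats from $D$ in the truthful run, he also does so in the manipulated run.
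    Hence $y_b(D) \geq x_b(D)$ for every honest $b$.
    The lemma follows because both runs allocate all of $D$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:ub}]
    Let $a$ be any corrupted agent in the case of PS, and the corrupted agent of smallest index in the case of RR.
    In both cases, $w_b(t) \leq w_a(t)$ for all $b \in C$ and all $t$.
    It suffices to show that $v_a(\bfy_a) \leq (c + 1) v_a(\bfx_a)$.

    Consider a nonempty set of the form $S = \{g \mid v_a(g) > \theta\}$, and let $t = \max_{g \in S} \tau(g)$.
    In the truthful run, $a$ eats only from $S$ until $S$ is finished at time $t$, so $x_a(S) = w_a(t)$.
    Let $D$ be as in \Cref{lem:delay} for this $t$.
    The goods in $S \setminus D$ are finished by time $t$ in the manipulated run, and the goods in $D$ are finished by time $t$ in the truthful run.
    Hence
    \begin{align*}
        y_a(S \setminus D) \leq w_a(t)
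        \qquad \text{and} \qquad
        y_a(D) \leq \sum_{b \in C} x_b(D) \leq \sum_{b \in C} w_b(t) \leq c \cdot w_a(t),
    \end{align*}
    where the second chain starts with \Cref{lem:delay}.
    Adding them gives $y_a(S) \leq (c + 1) x_a(S)$.
    Integrating over $\theta \geq 0$ finishes the proof, since $v_a(\bfx_a) = \int_0^\infty x_a(\{g \mid v_a(g) > \theta\}) \, d\theta$, and likewise for $\bfy$.
\end{proof}

\section{Round-Robin and Probabilistic Serial: Lower Bounds}

Since GIR is at most SGIR, the two theorems of this section complete \Cref{tab:results}.

\subsection{A Common Instance}

\begin{theorem}\label{thm:lb}
    For all $c \geq 1$, $\gir_{\ps}(c) \geq c + 1$ and $\gir_{\rr}(c) \geq c + 1$.
\end{theorem}

\begin{proof}
    Call the time interval $[r - 1, r)$ round $r$ of PS.
    If no good is partly eaten at the start of a round and the agents' favorite remaining goods are distinct, then both mechanisms give each agent his favorite in that round.
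    All rounds that we examine are of this kind.

    Fix an integer $T \geq 2$, and let $n = c + T^c$ and $C = [c]$.
    The goods form a grid: there is a good $(i, p)$ for each \emph{column} $i \in [n]$ and \emph{row} $p \in [(c + 2) T^c]$.
    An honest agent $b$ ranks column $b$ above all other goods, in order of increasing row, and has any valuation consistent with his ranking.
    A corrupted agent $a$ has value $1$ for the goods in rows $1, \ldots, T^a$ and value $0$ for the rest.
    He ranks the goods by increasing row, with his own column first within each row.
    In the truthful run, every agent $i$ takes $(i, p)$ in round $p$, so $v_a(\bfx_a) = T^a$ for $a \in C$.

    For $a \in C$, let $I_a = \{T^{a - 1} + 1, \ldots, T^a\}$; these sets are pairwise disjoint.
    In the manipulation, agent $a$ reports a ranking that begins with the following list:
    \begin{enumerate}
        \item the goods $(c + p, p)$ with $p \in I_a$, in order of increasing $p$;
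        \item the goods in $[c] \times I_a$;
        \item the goods $(a, p)$ with $p > T^c$.
    \end{enumerate}
    Define the list of an honest agent to be his own column in order, omitting the good, if any, that appears in part 1 of some list.
    The $n$ lists are pairwise disjoint, and each contains at least $(c + 1) T^c$ goods.

    We claim that in each round $r \leq (c + 1) T^c$, every agent takes the $r$-th good of his list.
    If this holds before round $r$, then these $n$ goods are distinct and available, so we only need to check that they are the agents' favorites.
    This is clear for a corrupted agent and for an honest agent with no omitted good.
    An honest agent $c + p$ with $p \in I_a$ ranks his omitted good $(c + p, p)$ above the $r$-th good of his list only if $r \geq p$.
    But agent $a$ takes that good in round $p - T^{a - 1} < p$, so it is already gone.
    This proves the claim.

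    Consequently, each $a \in C$ receives all $(c + 1) |I_a|$ goods in parts 1 and 2 of his list, and each of them has value $1$ for him.
    So $v_a(\bfy_a) / v_a(\bfx_a) \geq (c + 1)(1 - 1/T)$ for all $a \in C$, and we let $T \to \infty$.
\end{proof}

\subsection{Round-Robin}

\begin{theorem}\label{thm:rr-unbounded}
    For all $c \geq 2$, $\sgir_{\rr}(c) = +\infty$.
\end{theorem}

\begin{proof}
    Take two agents and two goods.
    The values are $(1, 1)$ for agent $1$ and $(1, \epsilon)$ for agent $2$, where $0 < \epsilon < 1$, and both agents rank good $1$ first.
    The truthful utilities are $1$ and $\epsilon$.
    Let $C = \{1, 2\}$, and let agent $1$ report good $2$ first while agent $2$ keeps his ranking.
    Both utilities are now $1$, so nobody loses and agent $2$ gains a factor of $1/\epsilon$, which is arbitrarily large.
\end{proof}

Agent $1$ is indifferent here, as the definition of SGIR allows.
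The three-agent example in~\cite[Theorem 6.3]{HTYZ25} shows that both colluders can also be made to gain strictly.

\section{Discussion and Future Directions}

Both upper bounds come from controlling what the honest agents can lose, and the proofs give somewhat more than \Cref{tab:results}.
For MNW with $|C| = c < n$, the Cauchy--Schwarz inequality turns $\sum_{a \notin C} 1/r_a \leq n$ into $\sum_{a \notin C} r_a \geq (n - c)^2 / n$.
This sharpens \eqref{eq:sum} to $\sum_{a \in C} r_a \leq c(2 - c/n)$, which our instance attains as $\delta \to 0$.
The proof of \Cref{thm:ub} applies to any picking sequence, provided that in every prefix of the sequence, agent $a$ has at least as many turns as each other member of the coalition.

Our instance for PS and RR uses a number of agents exponential in $c$.
It would be interesting to determine the ratios of these two mechanisms as functions of both $n$ and $c$.

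\end{document}
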